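\documentclass[prd,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Ma}{M_\text{a}}
\newcommand{\MSb}{\overline{\text{MS}}}
\allowdisplaybreaks
\begin{document}

\title{Regulator dependence of the nucleon mass decomposition in QCD:\\
continuum limit and quantum anomalous energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the decomposition of a hadron mass into quark, gluon, quark-mass and anomalous energies depends on the ultraviolet cutoff of QCD. Assuming the usual universality of the continuum limit, we obtain the limit of each bare term in closed form. The regulator enters through two numbers, which are the same for all hadrons and are given exactly by one-loop integrals. We construct gauge-invariant lattice theories, with continuous time and a positive-metric Hilbert space, in which these numbers take any pair of real values. The ``quantum anomalous energy'' can thus be any real multiple of the trace anomaly while time translation remains an exact symmetry. In theories where it vanishes identically, the quark energy can still take any value. The total mass and the sigma term are the only regulator-independent combinations of the four terms. We also evaluate the decomposition for the Kogut-Susskind Hamiltonian.
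\end{abstract}

\maketitle

\section{Introduction}

The masses of the light quarks account for a small part of the nucleon mass $M$. The rest is generated by the strong interaction, and one would like to know how it is distributed among the terms of the QCD Hamiltonian.

Ji separated the energy-momentum tensor (EMT) into traceless and trace parts and obtained four contributions~\cite{Ji95}. One of them is a quarter of the trace anomaly~\cite{anomaly} and is now called the quantum anomalous energy (QAE)~\cite{Ji21,JLS}. It also appears in the energy sum rule on a symmetric lattice~\cite{Michael,Rothe}. Decompositions without such a term were proposed in Refs.~\cite{Lorce,MPR}. Lorc\'e, Metz, Pasquini and Rodini~\cite{LMPR} confirmed that the Hamiltonian has three terms in dimensional regularization. They argued that translation symmetry excludes the QAE, and that its appearance on the lattice reflects the breaking of this symmetry. The corresponding quark and gluon operators have been renormalized through four loops~\cite{HRT,loops} and studied in lattice QCD~\cite{Bollweg}. The opposite view has recently been defended on the basis of the Ward identity for time rescaling~\cite{Yang}.

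Several examples show that the regulator matters. Ji, Liu and Sch\"afer~\cite{JLS} pointed out that the classical-looking Hamiltonian is regulator dependent and related this to the behavior of the cutoff under time rescaling. They worked out the symmetric lattice and dimensional regularization for Yang-Mills theory, and several cutoffs for the two-dimensional large-$N$ sigma model. Dimensional and Pauli-Villars (PV) regularizations were compared in a diquark model in Ref.~\cite{diquark}. The closest work to ours is that of Bei{\ss}ner \emph{et al.}~\cite{Beissner}, who found for an electron at one loop in QED that the evanescent contributions to individual EMT components differ between dimensional and higher-derivative regularization. These comparisons leave open the general form of the regulator dependence in QCD, its range, and whether translation symmetry and positivity restrict it.

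Here we answer these questions. Let $\sigma=m\,\partial M/\partial m$ be the sigma term, so that $M-\sigma$ is the expectation value of the integrated trace anomaly. We show that the bare quark, gluon, mass and anomalous terms have the continuum limits
\begin{equation}\label{main}
\begin{aligned}
M_q&\to\tfrac34\,(A_q^\infty M-\sigma)+\rho_q\,(M-\sigma),\qquad& M_m&\to\sigma,\\
M_g&\to\tfrac34\,A_g^\infty M+\rho_g\,(M-\sigma),& \Ma&\to\kappa\,(M-\sigma),\qquad \kappa=\tfrac14-\rho_q-\rho_g,
\end{aligned}
\end{equation}
where $A_q^\infty=1-A_g^\infty=3n_f/(16+3n_f)$ for $n_f$ flavors. The numbers $\rho_q$ and $\rho_g$ depend on the regulator, but not on the hadron, and they are one-loop exact. We then show that \emph{every} pair $(\rho_q,\rho_g)\in\mathbb R^2$ is realized by a regulator with exact time-translation symmetry. The nucleon is never treated in perturbation theory. We do assume that QCD has a universal continuum limit, in the standard sense specified below.

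Section~\ref{sec:bare} defines the bare energies and the class of regulators, and Section~\ref{sec:limit} derives Eq.~\eqref{main}. In Section~\ref{sec:lattice} we find the range of $(\rho_q,\rho_g)$ for lattice Hamiltonians. Section~\ref{sec:transl} extends the result to regulators which preserve all four translations and discusses the virial theorem. We conclude in Section~\ref{sec:concl}. The quark determinant and the required integrals are evaluated in Appendices~\ref{app:det} and~\ref{app:int}.

\section{Energy decomposition in a regularized theory}\label{sec:bare}

To compare different regulators we need a definition of the individual energies that applies to all of them. As in the derivation of lattice sum rules~\cite{Michael,Rothe,Meyer,JLS}, we use derivatives of the mass with respect to bare parameters.

\subsection{Bare energies}

Consider three colors and $n_f$ degenerate flavors, with the Euclidean Lagrangian
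\begin{equation}\label{L}
\mathcal L=\frac{1}{2g_0^2}\left(e^{-\eta_g}\bm E^2+e^{\eta_g}\bm B^2\right)
+\overline\psi\left(\gamma_0D_0+e^{\eta_q}\bm\gamma\cdot\bm D+m_0\right)\psi .
\end{equation}
Here $\bm E^2=F^c_{0i}F^c_{0i}$, $\bm B^2=\frac12F^c_{ij}F^c_{ij}$, and the coupling is absorbed in the gauge field. The factors $e^{\eta_q}$ and $e^{\eta_g}$ are the bare speeds of light of quarks and gluons. They are tuned so that the continuum theory is Lorentz invariant with unit speed of light.

Since $\bm E^2$ changes sign in Minkowski space, $\partial\mathcal L/\partial\eta_g$ is the classical gluon energy density. Similarly, $\partial\mathcal L/\partial\eta_q$ is the density of quark kinetic and potential energy. By the Feynman-Hellmann theorem, their vacuum-subtracted contributions to the mass of a stable hadron, and that of the mass term, are
\begin{equation}\label{def}
M_q=\frac{\partial M}{\partial\eta_q},\qquad M_g=\frac{\partial M}{\partial\eta_g},\qquad M_m=m_0\frac{\partial M}{\partial m_0}.
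\end{equation}
The derivatives are taken at the tuned point, with the cutoff and the other bare parameters fixed. Following Ref.~\cite{JLS}, the QAE is the energy that the classical terms do not account for,
\begin{equation}\label{defa}
\Ma=M-M_q-M_g-M_m .
\end{equation}
It comprises the energy of higher-derivative terms and regulator fields, and the effect of a finite time step.

We call a regulator \emph{canonical} if it has a Hamiltonian of the form $e^{\eta_q}H_1+e^{\eta_g}H_2+m_0H_3$, with the $H_k$ independent of $\eta_q$, $\eta_g$ and $m_0$. Energy differences are then homogeneous of degree one in $(e^{\eta_q},e^{\eta_g},m_0)$, and Euler's theorem gives
\begin{equation}\label{canonical}
\Ma=0\qquad\text{for a canonical regulator, at any value of the cutoff.}
\end{equation}
This is the time-rescaling criterion of Refs.~\cite{Ji21,JLS}.

\subsection{Class of regulators}\label{sec:class}

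By a regulator we mean a cutoff theory which depends smoothly on $(g_0,m_0,\eta_q,\eta_g)$ and has Eq.~\eqref{L} as its classical low-energy limit. It contains a length $a$, and all its other scales are held fixed in units of $a$ when $a\to0$. We require gauge invariance. We also require enough discrete, rotational and chiral symmetry for the mass to renormalize multiplicatively, and for the five operators in Eq.~\eqref{L} to be the only nontrivial ones of dimension at most four that are generated. The theory is taken to be asymptotically free, and we write
\begin{equation}
\beta(g)=-b_0g^3+\dots,\qquad b_0=\frac{\beta_0}{16\pi^2},\qquad\beta_0=11-\frac23\,n_f>0,\qquad b_f=\frac{n_f}{24\pi^2},
\end{equation}
so that $-b_f$ is the quark part of $b_0$.

Our dynamical assumption is universality in the sense of Symanzik~\cite{Symanzik}. Up to positive powers of $a$, hadron masses and their first derivatives with respect to the bare parameters are those of a continuum theory, whose couplings at the scale $\mu=1/a$ follow from perturbative matching. This assumption underlies continuum extrapolations in lattice QCD, and we do not attempt to prove it. Power corrections are omitted in the following.

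\section{Continuum limit of the mass decomposition}\label{sec:limit}

\subsection{Matching}

Near the tuned point, the continuum theory is QCD with $\MSb$ parameters $g$ and $m$, perturbed by the renormalized traceless operators,
\begin{equation}
\delta H=\int\ud^3x\left[\delta_q\,(\bar T^{00}_q)_R+\delta_g\,(\bar T^{00}_g)_R\right].
\end{equation}
The tuning condition is $\delta_q=\delta_g=0$. Terms of second order in $\delta_{q,g}$ do not contribute to Eq.~\eqref{def} and are dropped. Lorentz symmetry gives $\langle p|(\bar T^{\mu\nu}_i)_R|p\rangle=2A_i(\mu)(p^\mu p^\nu-\frac14g^{\mu\nu}M^2)$ for $i=q,g$, where the momentum fractions satisfy $A_q+A_g=1$. Hence
\begin{equation}\label{Mcont}
M=\mathcal M(g,m,\mu)\left[1+\tfrac34\,\delta_qA_q(\mu)+\tfrac34\,\delta_gA_g(\mu)\right],
\end{equation}
with $\mathcal M$ the mass in ordinary QCD.

The quark operator in Eq.~\eqref{L} can be written as
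\begin{equation}\label{rescale}
e^{3\eta_q/4}\left(e^{-3\eta_q/4}\gamma_0D_0+e^{\eta_q/4}\bm\gamma\cdot\bm D+e^{-3\eta_q/4}m_0\right).
\end{equation}
The prefactor is absorbed in the quark field, and the remaining deformation of the kinetic term is traceless. At $\mu=1/a$ the matching relations contain no logarithms of $a$, so that
\begin{equation}\label{tree}
\delta_i=\eta_i+O(g_0^2),\qquad \ln m=\ln m_0-\tfrac34\,\eta_q+O(g_0^2).
\end{equation}
The remainders, and their derivatives with respect to $\eta_i$, are power series in $g_0^2$ which do not depend on $m_0$.

The gauge coupling is needed to one more order, since its tree-level term is $1/g_0^2$. In a background field, the one-loop effective actions of the regularized theory and of the renormalized continuum theory differ by a local term
\begin{equation}\label{Pi}
\frac12\int\ud^4x\left[\Pi_E(\eta_q,\eta_g)\,\bm E^2+\Pi_B(\eta_q,\eta_g)\,\bm B^2\right].
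\end{equation}
The coefficients are finite and mass independent. Such coefficients are familiar from anisotropic lattices~\cite{Karsch,fermionaniso}. Equating the effective actions gives
\begin{equation}
\frac{1-\delta_g}{g^2}=\frac{e^{-\eta_g}}{g_0^2}+\Pi_E+O(g_0^2),\qquad
\frac{1+\delta_g}{g^2}=\frac{e^{\eta_g}}{g_0^2}+\Pi_B+O(g_0^2).
\end{equation}
The sum of these equations, and their difference at the tuned point, read
\begin{equation}\label{gmatch}
\frac1{g^2}=\frac{\cosh\eta_g}{g_0^2}+\frac{\Pi_E+\Pi_B}{2}+O(g_0^2),\qquad
\frac{\sinh\eta_g}{g_0^2}=\frac{\Pi_E-\Pi_B}{2}+O(g_0^2).
\end{equation}
We differentiate the first relation and then use the second. Since the tuned $\eta_i$ are $O(g_0^2)$, we find
\begin{equation}\label{dg}
\frac{\partial g^{-2}}{\partial\eta_i}=-2b_0\,\rho_i+O(g_0^2),
\end{equation}
where
\begin{equation}\label{rho}
\rho_q=-\frac1{4b_0}\,\frac{\partial(\Pi_E+\Pi_B)}{\partial\eta_q}\bigg|_{\eta=0},\qquad
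\rho_g=-\frac1{4b_0}\left[\frac{\partial(\Pi_E+\Pi_B)}{\partial\eta_g}+\Pi_E-\Pi_B\right]_{\eta=0}.
\end{equation}

\subsection{Mass sum rule}

Dimensional analysis gives $\mu\,\partial_\mu\mathcal M=M-\sigma$. Renormalization-group invariance gives $\mu\,\partial_\mu\mathcal M+\beta\,\partial_g\mathcal M-\gamma_m\sigma=0$, where $\gamma_m=O(g^2)$ is the mass anomalous dimension. Together they imply
\begin{equation}\label{dM}
\frac{\partial\mathcal M}{\partial g^{-2}}=\frac{g^3}{2\beta}\left[M-(1+\gamma_m)\sigma\right]=-\frac{M-\sigma}{2b_0}+O(g^2).
\end{equation}
Applying the chain rule to Eq.~\eqref{Mcont}, with Eqs.~\eqref{tree}, \eqref{dg} and~\eqref{dM}, we obtain $M_m=\sigma$ and
\begin{equation}\label{finite}
\begin{aligned}
M_q&=\tfrac34\left[A_q(1/a)\,M-\sigma\right]+\rho_q\,(M-\sigma)+O(g_0^2),\\
M_g&=\tfrac34\,A_g(1/a)\,M+\rho_g\,(M-\sigma)+O(g_0^2),\\
\Ma&=\left(\tfrac14-\rho_q-\rho_g\right)(M-\sigma)+O(g_0^2).
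\end{aligned}
\end{equation}
The last line follows from Eq.~\eqref{defa}. Each remainder is a linear combination of $A_qM$, $A_gM$ and $\sigma$ with coefficients of order $g_0^2$. As $a\to0$, the momentum fractions tend to their asymptotic values $A_i^\infty$~\cite{GW} and $g_0^2$ vanishes logarithmically. This establishes Eq.~\eqref{main}, and shows that Eq.~\eqref{rho} receives no corrections from higher loops.

The regulator leaves a finite trace because the expectation value of the gauge action grows like $1/g_0^2$, as Eq.~\eqref{dM} shows. A mixing with this operator at relative order $g_0^2$ therefore survives in the limit, while higher orders do not.

\subsection{The quark loop}

We now reduce $\rho_q$ to a calculation in a constant background field. For $m_0\neq0$, write the term quadratic in the field strength that the regularized quark determinant adds to the Lagrangian as $\frac12(q_E\bm E^2+q_B\bm B^2)$. PV partners of the quarks, if any, are included. In the regulators considered in this section and the next, this determinant is independent of $\eta_g$, and it is the only one-loop contribution which depends on $\eta_q$.

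In the continuum theory at $\delta_q=0$, both coefficients equal $b_f\ln(\mu^2/m^2)$. An insertion of the traceless operator can only generate $\bm B^2-\bm E^2$, so their sum does not change to first order in $\delta_q$. The quark part of Eq.~\eqref{Pi} therefore satisfies, for $am_0\to0$,
\begin{equation}\label{Piq}
\Pi^q_E+\Pi^q_B=q_E+q_B-2b_f\ln\frac{\mu^2}{m_0^2\,e^{-3\eta_q/2}},\qquad
\left[\Pi_E^q-\Pi_B^q\right]_{\eta=0}=\left[q_E-q_B\right]_{\eta=0}.
\end{equation}
Since $\Pi^q_{E,B}$ are mass independent, we may add $m_0\partial_{m_0}$ to the derivative in Eq.~\eqref{rho}. The result is
\begin{equation}\label{rhoq}
\rho_q=-\frac1{4b_0}\left[b_f+\lim_{am_0\to0}\left(\frac{\partial}{\partial\eta_q}+m_0\frac{\partial}{\partial m_0}\right)(q_E+q_B)\right]_{\eta=0}.
\end{equation}

\subsection{Symmetric regulators}\label{sec:symm}

On a symmetric lattice with staggered quarks, both deformations are traceless after the rescaling~\eqref{rescale}. Hypercubic symmetry then implies that $\Pi_E=\Pi_B$ at $\eta=0$ and that $\Pi_E+\Pi_B$ has no term linear in $\eta_i$. Thus $\rho_q=\rho_g=0$ and $\kappa=1/4$, which reproduces the four-term decomposition~\cite{Ji95,Rothe,JLS}.

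Consider next a Poincar\'e-invariant regulator with higher covariant derivatives in the gauge action and PV determinants~\cite{Slavnov}. We introduce $\eta_g$ through a constant metric of unit determinant in the gauge sector, so that $\rho_g=0$ by the same argument. The PV partners of the quarks must have the speed $e^{\eta_q}$ to cancel the divergence of the quark loop. Equation~\eqref{qmunu} below, integrated over all momenta, gives $q_{E,B}=e^{\mp\eta_q}b_f\ln(M_\text{PV}^2/m_0^2)$ with an effective PV mass $M_\text{PV}$. At fixed $M_\text{PV}$, Eq.~\eqref{rhoq} yields
\begin{equation}\label{PV}
\rho_q=\frac{n_f}{2\beta_0},\qquad\kappa=\frac14-\frac{n_f}{2\beta_0}.
\end{equation}
For three flavors $\kappa=1/12$, although Poincar\'e symmetry is exact.

This example provides a check. If the PV mass terms are counted as quark energy, $M_\text{PV}\propto e^{\eta_q}$, then Eq.~\eqref{rhoq} gives
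\begin{equation}\label{MSvalue}
\rho_q=-\frac{b_f}{4b_0}=-\frac{n_f}{6\beta_0}.
\end{equation}
In the $\MSb$ scheme, the trace of the quark EMT contains $x\,(F^2)_R$ with $x=n_f\alpha_s/(12\pi)+\dots$~\cite{HRT}. For $\mu\to\infty$ this term contributes the fraction $\frac14\,x/(\beta/2g)\to-n_f/(6\beta_0)$ of the anomaly to the quark energy, in agreement with Eq.~\eqref{MSvalue}.

\section{Mass decomposition on a lattice with continuous time}\label{sec:lattice}

We now ask which values of $(\rho_q,\rho_g)$ occur when time translations are exact and the Hilbert space has a positive metric. In this section $n_f>0$ is even and $a=1$.

\subsection{A family of Hamiltonians}

For the gauge field we use the Kogut-Susskind Hamiltonian~\cite{KS}, multiplied by $e^{\eta_g}$. Let $\pi_0=-iD_0$, and let $e^{i\pi_j}$ be the covariant shift by one link in the direction $j$. We take the quark operator
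\begin{equation}\label{Dirac}
i\gamma_0\,s_0(\pi_0)+ie^{\eta_q}\sum_{j=1}^3\gamma_j\,s_j(\pi_j)+m_0,
\end{equation}
with
\begin{equation}\label{family}
s_0(\omega)=\frac{\varphi_w(\tau\omega)}{\tau},\qquad s_j(k)=\frac{\varphi_u(\ell\sin k)}{\ell},\qquad
\varphi_c(x)=x\,\frac{1+cx^2}{1+x^2}.
\end{equation}
The parameters $u>0$, $0<w\le1$ and $\ell\geq\tau\geq1$ are fixed in the continuum limit. The standard lattice theory corresponds to $u=w=1$.

Because $\varphi_u$ is odd, quarks hop along straight lines over odd numbers of links. The usual spin diagonalization therefore splits Eq.~\eqref{Dirac} into four equivalent staggered fields, each describing two flavors~\cite{KS}. We keep $n_f/2$ such fields. Each derivative has been replaced by an odd function of itself, with the same function for the three spatial directions. The shift, cubic and discrete symmetries of the staggered theory are thus preserved. The hopping amplitudes decay exponentially for every gauge field, since $\sin\pi_j$ is a bounded Hermitian nearest-neighbor operator and $\varphi_u$ is analytic near the real axis. The functions $s_\mu$ have the standard zeros and the standard slopes there. The family therefore belongs to the class of Section~\ref{sec:class}.

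For $w=1$ the regulator is canonical. For $w<1$ the temporal term of a staggered field $\chi$ is $\chi^\dag[wD_0+(1-w)D_0/(1-\tau^2D_0^2)]\chi$. It results from integrating out two fermions $\xi_\pm$ at each site in
\begin{equation}\label{aux}
w\,\chi^\dag D_0\chi+\sum_\pm\left[\xi_\pm^\dag\Big(D_0\pm\frac1\tau\Big)\xi_\pm+\frac1\tau\sqrt{\frac{1-w}{2}}\,\big(\chi^\dag\xi_\pm+\xi_\pm^\dag\chi\big)\right].
\end{equation}
This Lagrangian is of first order in time derivatives, with positive kinetic coefficients and Hermitian couplings. Every member of the family is hence described by a time-independent Hermitian Hamiltonian on a positive-metric Hilbert space. The additional levels lie at the cutoff scale.

\subsection{One-loop coefficients}

Appendix~\ref{app:det} shows that the coefficient induced by a constant field in the $(\mu,\nu)$ plane is, at $\eta_q=0$,
\begin{equation}\label{qmunu}
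q_{\mu\nu}=n_f\int\frac{\ud^4p}{(2\pi)^4}\,\frac{(s_\mu')^2(s_\nu')^2-\frac13\,C_\mu C_\nu}{\Omega^2},\qquad
C_\mu=(s_\mu s_\mu')',\qquad\Omega=m_0^2+\sum_\lambda s_\lambda^2 .
\end{equation}
Here $p=(\omega,\bm k)$ with $\omega\in\mathbb R$ and $|k_j|\le\pi/2$, and repeated indices are not summed. We have $q_E=q_{01}$ and $q_B=q_{12}$. The dependence on $\eta_q$ is restored by $s_j\to e^{\eta_q}s_j$. Define
\begin{equation}
\Delta=q_E-q_B,\qquad\Sigma=\tau\frac{\partial}{\partial\tau}(q_E+q_B).
\end{equation}
Their integrands are $O(|p|^{-2})$ at small $p$, so both have limits for $m_0\to0$ which are continuous in $(u,w,\ell,\tau)$. These limits are understood below.

Multiply $e^{\eta_q}$, $m_0$ and $1/\tau$ by a common factor $\lambda$. The substitution $\omega\to\lambda\omega$ in Eq.~\eqref{qmunu} shows that $q_E\to q_E/\lambda$ and $q_B\to\lambda q_B$. The derivative in Eq.~\eqref{rhoq} is therefore $\Sigma-\Delta$, which determines $\rho_q$.

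No gluon loop has to be computed to find $\rho_g$. The gluon and ghost loops do not involve the quark operator, so by Eqs.~\eqref{rho} and~\eqref{Piq} the combination $\rho_g+\Delta/(4b_0)$ is constant throughout the family. We fix it at $w=1$, where $\Sigma=0$ and Eq.~\eqref{canonical} requires $\rho_q+\rho_g=1/4$. We arrive at
\begin{equation}\label{coeff}
\rho_q=\frac{\Delta-\Sigma-b_f}{4b_0},\qquad
\rho_g=\frac14+\frac{b_f-\Delta}{4b_0},\qquad
\kappa=\frac{\Sigma}{4b_0}.
\end{equation}

\subsection{The Kogut-Susskind Hamiltonian}

Let $\varepsilon=(\sum_j\sin^2k_j)^{1/2}$, and introduce the Brillouin-zone averages $I=\langle1/\varepsilon\rangle\approx0.911$ and $K=\langle\varepsilon\rangle\approx1.194$. For $u=w=1$ we find in Appendix~\ref{app:KS} that $\Delta=n_f(4I-K)/576$. The standard Hamiltonian formulation of lattice QCD thus has
\begin{equation}\label{KSvalue}
\rho_q=\frac{n_f}{6\beta_0}\left[\frac{\pi^2}{24}\,(4I-K)-1\right],\qquad\rho_g=\frac14-\rho_q,\qquad\kappa=0 .
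\end{equation}
The bracket happens to be small, about $0.007$. For two massless flavors, quarks carry $M_q/M\approx0.205$ of the nucleon mass in the continuum limit. The three-term decomposition in the $\MSb$ scheme gives instead $9/44-1/29\approx0.170$ for $\mu\to\infty$, by Eq.~\eqref{MSvalue}. The two results differ although neither Hamiltonian contains an anomalous term.

\subsection{Range of the coefficients}

Let $v=u/w$. The quarks of Eq.~\eqref{family} have effective speed $1$ for momenta below $1/\ell$, speed $u$ between $1/\ell$ and $1/\tau$, and speed $v$ between $1/\tau$ and the lattice cutoff. In Appendix~\ref{app:est} we prove that, uniformly for $u$ and $v$ in compact subsets of $(0,\infty)$,
\begin{align}
\Delta&=2b_f\left[\Big(\frac1u-u\Big)\ln\frac\ell\tau+\Big(\frac1v-v\Big)\ln\tau\right]+O(1)&&\text{for all }\ell\geq\tau\geq1,\label{Dest}\\
\Sigma&\to2b_f\left[v+\frac1v-u-\frac1u\right]&&\text{for }\tau\to\infty,\ \ell/\tau\to\infty.\label{Sest}
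\end{align}

Take first the canonical case $w=\tau=1$. As $\ell\to\infty$, $\Delta$ tends to $+\infty$ for $u=1/2$ and to $-\infty$ for $u=2$. By continuity in $u$, any prescribed $\Delta$ is attained at finite $\ell$. Hence \emph{$\rho_q$ takes every real value among canonical Hamiltonians}. These Hamiltonians act on the same Hilbert space, have the same form in the gauge sector, and have the same hadron spectrum in the continuum limit.

Now prescribe both values, $\Delta_*$ and $\Sigma_*$. Choose $R>2$ such that $2b_f(R+1/R-5/2)>|\Sigma_*|$. Let $(u,v)$ move along the segment from $(1/R,2)$ to $(1/2,R)$ as $t$ goes from $0$ to $1$. On this segment $w=u/v<1$, as required for positivity. Set
\begin{equation}
\ln\frac\ell\tau=\theta L,\qquad\ln\tau=(1-\theta)L,\qquad\frac1{2R}\le\theta\le1-\frac1{2R}.
\end{equation}
For large $L$, Eq.~\eqref{Sest} gives $\Sigma<\Sigma_*$ on the edge $t=0$ of the $(t,\theta)$ rectangle and $\Sigma>\Sigma_*$ on the edge $t=1$. Along the segment, both $1/u-u$ and $v-1/v$ lie between $3/2$ and $R$. The bracket in Eq.~\eqref{Dest} is therefore at most $(\frac12-\frac98)L=-\frac58L$ on the lower edge in $\theta$, and at least $\frac58L$ on the upper edge. For large $L$, $\Delta-\Delta_*$ is negative on the former and positive on the latter.

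The Poincar\'e-Miranda theorem~\cite{Miranda} states that two continuous functions on a rectangle have a common zero if each has opposite signs on its own pair of opposite edges. There is thus a member of the family, with finite parameters, for which $(\Delta,\Sigma)=(\Delta_*,\Sigma_*)$. By Eq.~\eqref{coeff}, \emph{every pair $(\rho_q,\rho_g)\in\mathbb R^2$ is realized}.

In particular, the QAE can be negative or larger than the nucleon mass in a gauge-invariant, unitary theory with exact time-translation symmetry. Negative terms do not conflict with positivity, because all energies are measured relative to the vacuum.

\section{Translation symmetry and mechanical equilibrium}\label{sec:transl}

\subsection{Regulators with full translation symmetry}

The spatial lattice and the restriction to even $n_f$ can both be removed if one gives up positivity at the cutoff scale. Start from the Poincar\'e-invariant regulator of Section~\ref{sec:symm} and multiply the measure by
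\begin{equation}\label{extra}
\prod_{j=1}^3\det\left(\gamma_0D_0+u\,\bm\gamma\cdot\bm D+\sqrt j/a\right)^{c_j},\qquad(c_1,c_2,c_3)=(1,-2,1).
\end{equation}
Since $\sum_jc_j=\sum_jjc_j=0$, this factor is finite up to a field-independent constant. Its vertices obey the same power counting as the PV determinants already present. It preserves gauge invariance, rotations and all four translations, and it adds no light states.

By Eq.~\eqref{qmunu} with $s_0=\omega$ and $s_j=uk_j$, the factor~\eqref{extra} adds $d/u$ to $\Pi_E$ and $d\,u$ to $\Pi_B$, where $d=\ln(4/3)/(24\pi^2)$. Equation~\eqref{rho} then gives the shift
\begin{equation}
\delta(\rho_q,\rho_g,\kappa)=r(u)\,(0,-1,1),\qquad r(u)=\frac{\ln(4/3)}{6\beta_0}\left(\frac1u-u\right).
\end{equation}
We may include a second factor of the same form among the PV partners of the quarks, with speed $\tilde u\,e^{\eta_q}$. It produces the shift $r(\tilde u)\,(1,-1,0)$. Since $r$ maps $(0,\infty)$ onto $\mathbb R$, the whole plane $(\rho_q,\rho_g)$ is covered again.

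\subsection{Regulator-independent content}

Consider a combination $c_qM_q+c_gM_g+c_\text{a}\Ma+c_mM_m$ with fixed coefficients, for a hadron with $M\neq\sigma$. By Eq.~\eqref{main}, its continuum limit depends on the regulator through
\begin{equation}
\left[(c_q-c_\text{a})\rho_q+(c_g-c_\text{a})\rho_g\right](M-\sigma).
\end{equation}
Since $(\rho_q,\rho_g)$ is arbitrary, the limit is regulator independent if and only if $c_q=c_g=c_\text{a}$. The combination then involves only $M$ and $\sigma$. The same is true within the canonical regulators, where $\Ma=0$ but $\rho_q$ is arbitrary.

The virial theorem adds no constraint. It states that the total pressure-volume work $\frac13\sum_j\langle\int\ud^3x\,T^{jj}\rangle$ vanishes for a hadron at rest~\cite{LMPR}. Up to the equations of motion, the spatial trace of the classical stress tensor is the sum of the quark and gluon energy densities of Section~\ref{sec:bare}. These terms supply the work $(M_q+M_g)/3$, so the remaining work $W_\text{a}$ is its negative. We find
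\begin{equation}
\Ma\to\kappa\,(M-\sigma),\qquad W_\text{a}\to-\frac{1-\kappa}{3}\,(M-\sigma),\qquad\Ma-3W_\text{a}=M-\sigma .
\end{equation}
Mechanical equilibrium holds for every $\kappa$, and only the trace combination of anomalous energy and pressure is universal. The relation $W_\text{a}=-\Ma$ of a cosmological constant~\cite{Liu} corresponds to $\kappa=1/4$.

One remains free to define renormalized decompositions by a convention. For $\mu\to\infty$, the separation into traceless and trace parts~\cite{Ji95} is the point $\rho_q=\rho_g=0$. The three-term decompositions lie on the line $\rho_q+\rho_g=1/4$, and it was known that finite renormalizations move them along it~\cite{MPR,LMPR,Yang}. Our result shows that an appeal to the bare Hamiltonian does not remove this freedom. It also shows that translation symmetry selects neither the point nor the line.

\section{Conclusions}\label{sec:concl}

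Under the standard assumption of universality, we have determined the full regulator dependence of the bare energy decomposition in QCD. For every stable hadron the continuum limit is given by Eq.~\eqref{main}, with two one-loop exact coefficients~\eqref{rho}. All real values of these coefficients occur. For even $n_f$ they occur in lattice theories with continuous time and a positive-metric Hilbert space, and for any $n_f>0$ with regulators that preserve all translations and rotations.

This strengthens the conclusion of Ref.~\cite{LMPR} that the QAE is not an intrinsic part of the nucleon mass, and extends the one-loop observation of Ref.~\cite{Beissner} to a classification valid for hadrons. It also corrects the explanation. The QAE vanishes for canonical regulators, but translation symmetry alone leaves it arbitrary. The quark and gluon energies of the three-term decomposition are equally arbitrary, even among canonical Hamiltonians, although each given Hamiltonian assigns them definite values such as Eq.~\eqref{KSvalue}. The information on hadron structure in all these sum rules is carried by $M$, $\sigma$ and the momentum fraction $A_q(\mu)$.

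\appendix

\section{Quark determinant in a constant field}\label{app:det}

We derive Eq.~\eqref{qmunu} by the method used for the Landau-Peierls susceptibility~\cite{Peierls}. Take a constant field along a diagonal color generator, in the $(\mu,\nu)$ plane. For each color, $[\pi_\mu,\pi_\nu]=iF$ with $F$ a number. Writing $S_\lambda=s_\lambda(\pi_\lambda)$ and conjugating with $\gamma_5$, we have
\begin{equation}
-\ln\det(i\gamma\cdot S+m_0)=\operatorname{Tr}f\Big(m_0^2+\sum_\lambda S_\lambda^2+\gamma_\mu\gamma_\nu[S_\mu,S_\nu]\Big),\qquad f(z)=-\tfrac12\ln z .
\end{equation}
The trace per unit volume is the momentum integral of the Weyl symbol. The commutator has the symbol $iFs_\mu's_\nu'+O(F^3)$. The spin term therefore shifts $\Omega$ by $\pm Fs_\mu's_\nu'$, each sign occurring twice, and contributes $\frac12F^2f''(s'_\mu s'_\nu)^2$ per spinor component.

Without the spin term, and using $\partial_\mu\partial_\nu\Omega=0$, the Moyal expansion of the symbol is
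\begin{equation}
f(\Omega)-\frac{F^2}{8}\,f''\,\partial_\mu^2\Omega\,\partial_\nu^2\Omega
-\frac{F^2}{24}\,f'''\left[\partial_\mu^2\Omega\,(\partial_\nu\Omega)^2+\partial_\nu^2\Omega\,(\partial_\mu\Omega)^2\right]+O(F^4).
\end{equation}
An integration by parts turns each of the two $f'''$ terms into $-f''\partial_\mu^2\Omega\,\partial_\nu^2\Omega$. There are no boundary terms, because the integrand has period $\pi$ in $k_j$ and decays in $\omega$. The total coefficient is $-\frac18+\frac2{24}=-\frac1{24}$. With $\partial_\mu^2\Omega=2C_\mu$ and $f''=1/(2\Omega^2)$, the four spinor components give
\begin{equation}
4F^2\int\frac{\ud^4p}{(2\pi)^4}\,\frac{1}{2\Omega^2}\left[\frac12\,(s'_\mu s'_\nu)^2-\frac16\,C_\mu C_\nu\right].
\end{equation}
The full spatial Brillouin zone consists of eight equivalent cells and describes eight Dirac flavors, so one flavor corresponds to $|k_j|\le\pi/2$. The color trace replaces $F^2$ by $\frac12F^c_{\mu\nu}F^c_{\mu\nu}$, summed over $c$ only. Multiplying by $n_f$ and comparing with $\frac12q_{\mu\nu}F^c_{\mu\nu}F^c_{\mu\nu}$ gives Eq.~\eqref{qmunu}. For $s_\mu=p_\mu$ and a cutoff $\Lambda$, it reproduces the familiar logarithm $b_f\ln(\Lambda^2/m_0^2)$.

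\section{Lattice integrals}\label{app:int}

\subsection{Nearest-neighbor hopping}\label{app:KS}

For $s_0=\omega$ and $s_j=\sin k_j$ we have $C_0=1$ and $C_j=1-2s_j^2$. The numerators of $q_{01}$ and $q_{12}$ differ by $s_2^2(1+s_1^2)/3$. Using $\int\frac{\ud\omega}{2\pi}(\omega^2+\varepsilon^2)^{-2}=1/(4\varepsilon^3)$, we get
\begin{equation}
\Delta=\frac{n_f}{96}\left\langle\frac{s_2^2(1+s_1^2)}{\varepsilon^3}\right\rangle .
\end{equation}
Cubic symmetry gives $\langle s_j^2/\varepsilon^3\rangle=I/3$. An integration by parts gives
\begin{equation}
\left\langle\frac{s_1^2\cos^2k_1}{\varepsilon^3}\right\rangle=\left\langle\frac{\cos2k_1}{\varepsilon}\right\rangle=I-\frac23K,
\end{equation}
so that $\langle s_1^4/\varepsilon^3\rangle=2(K-I)/3$. From $K=3\langle s_1^4/\varepsilon^3\rangle+6\langle s_1^2s_2^2/\varepsilon^3\rangle$ we then obtain $\langle s_1^2s_2^2/\varepsilon^3\rangle=(2I-K)/6$, and hence $\Delta=n_f(4I-K)/576$.

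The approximate values of $I$ and $K$ serve only as an illustration. They follow from the binomial expansion of $\varepsilon^{\mp1}$, with $\varepsilon^2=\frac32(1-z)$ and $z=\frac13\sum_j\cos2k_j$. The moments $\langle z^{2n}\rangle=1,\frac16,\frac5{72},\frac{155}{3888},\dots$ are the return probabilities of a random walk on the cubic lattice, and behave as $2\,[3/(4\pi n)]^{3/2}$ at large $n$.

\subsection{Widely separated scales}\label{app:est}

We prove Eqs.~\eqref{Dest} and~\eqref{Sest}. All bounds are uniform for $\ell\geq\tau\geq1$ and for $u,w$ in compact subsets of $(0,\infty)$. Introduce
\begin{equation}
X_\mu=(s_\mu/p_\mu,\ s_\mu',\ C_\mu),\qquad Y(c)=(c,c,c^2).
\end{equation}
The triple $(\varphi_c/x,\varphi_c',(\varphi_c\varphi_c')')$ is a rational function of $x^2$, regular on $[0,\infty]$. It equals $Y(1)$ at $x=0$ and $Y(c)$ at $x=\infty$. The triple $X_0$ is this function with $c=w$ and $x=\tau\omega$. Up to $O(k_j^2)$, $X_j$ is the same function with $c=u$ and $x=\ell\sin k_j$. All $X_\mu$ are bounded, and their first entries are bounded away from zero. At $m_0=0$ the integrand of Eq.~\eqref{qmunu} is therefore $|p|^{-4}$ times a bounded function of $p/|p|$ and the $X_\mu$, with bounded derivatives with respect to the $X_\mu$.

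For constant $X_0=Y(c_t)$ and $X_j=Y(c_s)$, the integrand is homogeneous of degree $-4$. Rescaling $\omega$ and $\bm k$ shows that a shell $P_1<|p|<P_2$ then contributes
\begin{equation}\label{shell}
2b_f\left(\frac{c_t}{c_s}-\frac{c_s}{c_t}\right)\ln\frac{P_2}{P_1}
\end{equation}
to $\Delta$. We replace the $X_\mu$ by such constants in three regions:
\begin{equation}
\begin{array}{c|c|l}
\text{region}&(c_t,c_s)&\text{error in }X_\mu\text{, up to a constant factor}\\ \hline
|p|<1/\ell&(1,1)&\ell^2p^2\\
1/\ell<|p|<1/\tau&(1,u)&\tau^2p^2+\sum_j(1+\ell^2k_j^2)^{-1}\\
1/\tau<|p|<1&(w,u)&p^2+(1+\tau^2\omega^2)^{-1}+\sum_j(1+\ell^2k_j^2)^{-1}
\end{array}
\end{equation}
The angular average of $(1+\ell^2k_j^2)^{-1}$ is $O(1/(\ell|p|))$, and that of $(1+\tau^2\omega^2)^{-1}$ is $O(1/(\tau|p|))$. Each error, integrated with $\ud|p|/|p|$ over its region, is thus $O(1)$. The remaining region $|p|>1$ also contributes $O(1)$, since $\bm k$ is bounded and the integrand is $O(|p|^{-4})$. Adding the three contributions~\eqref{shell} proves Eq.~\eqref{Dest}.

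For $\Sigma$ we use $|\tau\partial_\tau X_0|\le\text{const}\times x^2/(1+x^2)^2$ with $x=\tau\omega$. After the substitution $p\to p/\tau$, the integrand of $\Sigma$ is bounded by a constant times $\omega^2(1+\omega^2)^{-2}|p|^{-4}$, which is integrable over $\mathbb R^4$. When $\tau\to\infty$ and $\ell/\tau\to\infty$, we have $X_j\to Y(u)$ for all $k_j\neq0$. By dominated convergence we may therefore set $s_j=uk_j$ and integrate over all $\bm k$. With $\int\frac{\ud^3k}{(2\pi)^3}(s_0^2+u^2\bm k^2)^{-2}=1/(8\pi u^3|s_0|)$, the frequency integral becomes a total derivative,
\begin{equation}
\Sigma\to\frac{n_f}{8\pi^2}\int_0^\infty\ud x\,G'(x),\qquad
G(x)=\frac{x}{\varphi_w}\left[\frac{(\varphi_w')^2-\frac13(\varphi_w\varphi_w')'}{u}+\frac{2u}{3}\right].
\end{equation}
Since $G(0)=\frac23(u+1/u)$ and $G(\infty)=\frac23(v+1/v)$, Eq.~\eqref{Sest} follows.

\end{document}
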